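\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}\newcommand{\HH}{\mathcal H}
\newcommand{\N}{\mathcal N}\newcommand{\SSS}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\title{Fast rotation lowers the Sobolev stability threshold\\ of 3D Couette flow to the two-dimensional exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the 3D Navier--Stokes equations with Coriolis force near the Couette flow on $\T\times\R\times\T$, at Reynolds number $\mathbf{Re}=\nu^{-1}$ and rotation rate $\beta$. The best published threshold exponent on this domain is $5/6$, however fast the rotation. We show that for $|\beta|\ge 8\,\mathbf{Re}^{1/2}$ the flow is stable under Sobolev perturbations of size
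\[
\delta\min\{|\beta|^{1/6}\nu^{5/6},\ \nu^{1/3}\}.
\]
In particular, for $|\beta|\ge 8\,\mathbf{Re}^{3}$ the exponent is $1/3$, as in two dimensions. An exact solution shows that $1/3$ cannot be improved at any rotation rate. The obstruction lies in the modes that are constant along the rotation axis, and the remaining part of the perturbation may be large. If the axis is tilted to a Diophantine direction, the obstruction disappears, and polynomially fast rotation gives a threshold that does not depend on $\mathbf{Re}$. The main tool is a dispersive estimate for inertial waves that are being sheared and diffused. It holds for all streamwise frequencies and loses no derivative.
\end{abstract}

\tableofcontents

\section{Introduction}

\textit{1.1. Presentation of the problem.}
A laminar shear flow may be linearly stable at every Reynolds number and still be destroyed by small disturbances. Following Trefethen et al.\ \cite{TTRD}, one measures its robustness by the smallest exponent $\gamma$ such that perturbations of size $\mathbf{Re}^{-\gamma}$ remain under control. This paper asks how far rotation can lower $\gamma$.

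We consider the Navier--Stokes--Coriolis system
\begin{equation}\label{NSC}
\partial_tV+V\cdot\nabla V+\beta\,n\times V+\nabla P=\nu\Delta V,\qquad \nabla\cdot V=0,
\end{equation}
for $(x,y,z)\in\T\times\R\times\T$, where $\T=\R/2\pi\Z$ and $\nu=\mathbf{Re}^{-1}\in(0,1]$. The rotation axis is a unit vector $n=(n_1,0,n_3)$, and the case of main interest is $n=e_3$. The Couette flow $(y,0,0)$ is a steady solution, with $\partial_yP=-\beta n_3y$. The perturbation $u=(u^1,u^2,u^3)=V-(y,0,0)$ satisfies
\begin{equation}\label{pert}
\partial_tu+y\partial_xu+u^2e_1+\beta\,n\times u-\nu\Delta u+\nabla p=-\nabla\cdot(u\otimes u),\qquad \nabla\cdot u=0,
\end{equation}
with $u(0)=u_\inn$.

\medskip
\textit{1.2. Background.}
Without rotation, Bedrossian, Germain and Masmoudi \cite{BGM} proved $\gamma\le 3/2$ in Sobolev spaces, and Wei and Zhang \cite{WZ3} proved $\gamma\le1$. In two dimensions there is no lift-up effect, and the bound $\gamma\le1/2$ of \cite{BVW} was improved to $\gamma\le 1/3$ by Masmoudi and Zhao \cite{MZ} and by Wei and Zhang \cite{WZ2}.

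For $n=e_3$, Huang, Sun and Xu \cite{HSX} showed that rotation with $|\beta|\ge2$ turns lift-up into an oscillation. They proved $\gamma\le1$ and asked whether rotation allows $\gamma<1$. Coti Zelati, Del Zotto and Widmayer \cite{CDW} answered this by using the dispersion of the $x$-independent modes. For localized data with zero mean in $(x,z)$ they obtained $\gamma\le8/9$ when $\beta(\beta-1)>0$, and $\gamma\le5/6$ in the fast rotation regime $\beta(\beta-1)\gtrsim\nu^{-1}$. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} then proved $\gamma\le5/6$ for $H^6$ data whenever $\beta(\beta-1)>0$. They also proved $\gamma\le2/3$ for localized data on $\T\times\R^2$.

These works use dispersion only for the $x$-independent modes. The bound in \cite{CDW} stops improving at $5/6$ because of interactions between $x$-dependent modes, and the effect of fast rotation on those modes is left there as an open question. We address that question here.

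Near the rest state, fast rotation is known to reduce the dynamics to a two-dimensional flow and inertial waves \cite{BMN,CDGG,GR,IT}. We borrow this splitting, and the use of Strichartz estimates, from that theory.

\medskip
\textit{1.3. Structure of the equations under fast rotation.}
Write $f=\sum_{m}f_m(y)e^{i(kx+lz)}$, where $m=(k,l)\in\Z^2$, and put
\[
K=|m|,\qquad d_m=n_1k+n_3l .
\]
We call $m$ a \emph{slow mode} if $d_m=0$ and a \emph{wave mode} otherwise. We treat two kinds of axes.
\begin{itemize}
\item[(S)] The spanwise axis $n=e_3$. The slow modes are those with $l=0$. We set $r=0$ and $c_n=1$.
\item[(D)] A Diophantine axis: $|d_m|\ge c_nK^{-r}$ for all $m\ne0$, with constants $c_n>0$ and $r\ge1$. The only slow mode is $m=0$. For any $r>1$, almost every axis is of this kind.
\end{itemize}
In both cases $|d_m|\ge c_nK^{-r}$ on the wave modes. We assume throughout that
\begin{equation}\label{fast}
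|\beta|\ge 4c_n^{-1}\big(2\nu^{-1/2}\big)^{1+r},\qquad\text{and we set}\qquad M=\nu\Big(\frac{|\beta|}{\nu}\Big)^{\frac1{6+2r}} .
\end{equation}
In case (S) this reads $|\beta|\ge8\nu^{-1/2}$ and $M=|\beta|^{1/6}\nu^{5/6}$. Up to the value of the constant, it is the fast rotation regime of \cite{CDW}.

\medskip
\textit{1.4. Re-formulation of the equations.}
Let $\Pi$ be the projection on the slow modes, and put $\bar u=\Pi u$ and $w=u-\bar u$. The field $n\times\bar u$ is a gradient, and the slow modes form a subgroup of $\Z^2$. Hence \eqref{pert} splits into
\begin{align}
\partial_t\bar u+y\partial_x\bar u+\bar u^2e_1-\nu\Delta\bar u+\nabla\bar p&=-\nabla\cdot(\bar u\otimes\bar u)-\nabla\cdot\Pi(w\otimes w),\label{slow}\\
\partial_tw+y\partial_xw+w^2e_1+\beta\,n\times w-\nu\Delta w+\nabla\tilde p&=\nabla\cdot G,\label{wave}
\end{align}
where $\nabla\cdot\bar u=\nabla\cdot w=0$ and
\begin{equation}\label{G}
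G=-\bar u\otimes w-w\otimes\bar u-(1-\Pi)(w\otimes w).
\end{equation}

Fix an integer $s\ge6$. As in \cite{BGM,HSX}, regularity is measured in the frame moving with the Couette flow:
\[
D=(\partial_x,\ \partial_y+t\partial_x,\ \partial_z),\qquad \|f\|_{\HH^s}^2=\sum_{|\alpha|\le s}\|D^\alpha f\|_{L^2}^2 .
\]
The symbols $\nabla$ and $|\nabla|$ always refer to the original variables. Decay in time is recorded by the weight $\W$, which multiplies the mode $m$ by
\[
\W_m=\begin{cases}e^{\lambda t},&k\ne0,\\ e^{\nu t/8},&k=0,\ l\neq0,\\ 1,&m=0,\end{cases}\qquad\qquad \lambda=\tfrac18\nu^{1/3}.
\]
Let $P_R=\chi(|\nabla|/R)$, $R\in2^\Z$, be a smooth dyadic partition of unity with $\operatorname{supp}\chi\subset[\frac12,2]$. For a function containing only wave modes, dispersion is measured by
\[
S_a(f)^2=\sum_{|\alpha|\le s}\sum_m\Big(\sum_RR^a\,\|(P_RD^\alpha f)_m\|_{L^\infty(\R)}\Big)^2 .
\]
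Note that $\|f\|_{L^\infty}\lesssim S_0(f)\lesssim S_{1/2}(f)$.

\medskip
\textit{1.5. Summary of main results.}
The first result concerns the linear wave equation with an arbitrary force.

\begin{thm}[The linear stability]\label{lin}
Assume \emph{(S)} or \emph{(D)}, and \eqref{fast}. Let $w$ be a divergence-free solution of \eqref{wave} on $[0,T]$, where $w$ and the tensor $G$ contain only wave modes. Put
\[
\N=\|w_\inn\|_{H^{s+1}}+\nu^{-1/2}\big\||\nabla|^{1/2}\W G\big\|_{L^2\HH^s}.
\]
Then
\begin{align}
\big\||\nabla|^{1/2}\W w\big\|_{L^\infty\HH^s}+\nu^{1/2}\big\||\nabla|^{3/2}\W w\big\|_{L^2\HH^s}&\lesssim\N,\label{lin1}\\
\nu^{1/2}\|S_{1/2}(\W w)\|_{L^2_t}+\nu^{1/4}\|S_0(\W w)\|_{L^4_t}&\lesssim\frac{\nu}{M}\,\N.\label{lin2}
\end{align}
\end{thm}

For the nonlinear problem we write
\[
\ve_1=\|\bar u_\inn\|_{H^{s+1}},\qquad \ve_2=\|w_\inn\|_{H^{s+1}},\qquad \ve_*=\ve_1+\ve_2^2/M .
\]

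\begin{thm}[The nonlinear stability threshold]\label{main}
Let $n=e_3$, $|\beta|\ge8\nu^{-1/2}$ and $M=|\beta|^{1/6}\nu^{5/6}$. There is $\delta=\delta(s)>0$ with the following property. If $u_\inn\in H^{s+1}$ is divergence-free and
\begin{equation}\label{small}
\ve_1+\ve_2\le\delta M,\qquad \ve_*\le\delta\nu^{1/3},
\end{equation}
then \eqref{pert} has a unique global solution. With $\omega=\partial_x\bar u^2-\partial_y\bar u^1$, it satisfies
\begin{align}
\|\W\bar u\|_{L^\infty\HH^s}+\|\W\omega\|_{L^\infty\HH^s}+\nu^{1/2}\|\nabla\W\bar u\|_{L^2\HH^s}&\lesssim\ve_*,\label{m1}\\
\big\||\nabla|^{1/2}\W w\big\|_{L^\infty\HH^s}+\nu^{1/2}\big\||\nabla|^{3/2}\W w\big\|_{L^2\HH^s}+M\nu^{-1/2}\|w\|_{L^2L^\infty}&\lesssim\ve_2 .\label{m2}
\end{align}
Consequently, for all $t\ge0$,
\begin{gather}
\|\nabla u(t)\|_{L^\infty}\lesssim\nu^{-1/3}\ve_*+\nu^{-1/6}\ve_2,\label{m3}\\
\la t\ra\|\bar u^1_{\ne}\|_{L^2}+\la t\ra^2\|\bar u^2_{\ne}\|_{L^2}+\|\bar u^3_{\ne}\|_{L^2}\lesssim\ve_*e^{-\lambda t},\label{m4}\\
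\la t\ra^{1/2}\|w_{\ne}\|_{L^2}+\la t\ra^{3/2}\|w^2_{\ne}\|_{L^2}\lesssim\ve_2e^{-\lambda t},\label{m5}
\end{gather}
where $f_{\ne}$ is the part of $f$ with $k\ne0$.
\end{thm}

Condition \eqref{small} holds whenever $\|u_\inn\|_{H^{s+1}}\le\frac\delta2\min\{M,\nu^{1/3}\}$. The next result shows that the restriction $\nu^{1/3}$ cannot be removed.

\begin{pro}[Optimality]\label{sharp}
Let $n=e_3$ and $\beta\in\R$. There are constants $C,\nu_0>0$, independent of $\beta$, such that for $\nu\le\nu_0$ and $C\nu^{1/3}\le\ve\le1$ there is a global solution of \eqref{pert} with $\|u_\inn\|_{H^{s+1}}\approx\ve$ for which, at some time $t_*\approx\nu^{-1/3}$,
\[
\|\nabla u(t_*)\|_{L^\infty}\gtrsim\ve\nu^{-1/3},\qquad \|u(t_*)\|_{\HH^1}\gtrsim(\ve\nu^{-1/3})\,\|u_\inn\|_{H^{s+1}} .
\]
\end{pro}

For $b\ge\frac12$, let $\gamma(b)$ be the infimum of the exponents $\gamma$ with the following property: for all small $\nu$ and all $|\beta|\ge8\nu^{-b}$, data with $\|u_\inn\|_{H^{s+1}}\le\nu^\gamma$ give global solutions with $\sup_t\|\nabla u\|_{L^\infty}\le1$. In words, the shear of the perturbation never exceeds that of the Couette flow. Theorem \ref{main} and Proposition \ref{sharp} give the following.

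\begin{cor}\label{cor}
For $n=e_3$ and $b\ge\frac12$,
\[
\frac13\le\gamma(b)\le\max\Big\{\frac13,\ \frac{5-b}{6}\Big\}.
\]
In particular $\gamma(b)=\frac13$ for all $b\ge3$.
\end{cor}

\begin{rem}
At $b=\frac12$ the upper bound is $3/4$, so it improves the exponent $5/6$ of \cite{CDW,LSWWZ} throughout the fast rotation regime. It is below $2/3$ for $b>1$. No localization and no condition on the mean flow are required. For $|\beta|\ge\nu^{-3}$ the $z$-dependent part of the data may be as large as a multiple of $|\beta|^{1/12}\nu^{7/12}$, which is of order one when $|\beta|=\nu^{-7}$. The rates \eqref{m5} for the $z$-dependent modes are faster by a factor $\la t\ra^{-1/2}$ than those in \cite{HSX,CDW,LSWWZ}.
\end{rem}

\begin{rem}
Corollary \ref{cor} also holds if stability is defined, as in \cite{HSX}, by a uniform Sobolev bound in the moving frame; this is the purpose of the second inequality in Proposition \ref{sharp}. That inequality depends on the choice of frame, whereas the first does not. Neither asserts a transition to sustained turbulence. We do not know the smallest $b$ for which $\gamma(b)=\frac13$, and we claim nothing new for fixed $\beta$.
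\end{rem}

The barrier $\nu^{1/3}$ comes from the two-dimensional slow modes, and a generic tilt of the axis removes them.

\begin{thm}[Diophantine axes]\label{dio}
Assume \emph{(D)} and \eqref{fast}. There is $\delta=\delta(s,c_n,r)>0$ such that every divergence-free $u_\inn$ with $\ve_1+\ve_2\le\delta M$ gives a unique global solution of \eqref{pert}. It satisfies \eqref{m2}, \eqref{m5} and $\|\bar u\|_{L^\infty H^s}\lesssim\ve_*$.
\end{thm}

\begin{rem}
Here $M\ge1$ as soon as $|\beta|\ge\nu^{-(5+2r)}$. Perturbations of a fixed size, independent of the Reynolds number, then obey the linear Sobolev bounds and undergo enhanced dissipation. The idea of using a Diophantine direction in a threshold problem is due to Liss \cite{Liss}, who applied it to a background magnetic field.
\end{rem}

\medskip
\textit{1.6. Brief comment on the key ideas.}

\textit{1.6.1. Linearized dynamics.}
By Bradshaw's analogy \cite{Br}, each wave mode behaves like a mode of stratified Couette flow, with Richardson number of order $\beta^2d_m^2/k^2$. Under \eqref{fast}, either this number is large or viscosity dominates the shear. An adaptation of the symmetrization of Bianchini, Coti Zelati and Dolce \cite{BCD} then shows that $|\nabla|^{1/2}w$ has no transient growth.

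The new step is \eqref{lin2}. The shear moves the frequency of a wave, so there is no fixed dispersion relation. However, a wave stays at frequency of size $R$ for a time $\tau\approx\min\{R/|k|,(\nu R^2)^{-1}\}$, and on that time scale the phase is as nondegenerate as a frozen one. We prove a Strichartz estimate on each interval of length $\tau$. The dissipation, and the bound on the time spent at frequency $R$, allow us to sum over the intervals. The derivatives lost in the Strichartz estimate are exactly recovered from the viscosity.

\textit{1.6.2. Nonlinear behavior.}
Because \eqref{lin2} holds at top regularity, every quadratic term containing a wave is perturbative, with the small factor $1/M$. This includes the transport of high-frequency waves by the slow flow. What remains is the self-interaction of the slow modes. In case (S) this is the 2D Navier--Stokes equation coupled to a passive scalar. We treat it with a variant of the multiplier of Wei and Zhang \cite{WZ2}, and give the full proof because we need a rough forcing term.

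Section \ref{s2} contains preliminaries and Section \ref{s3} proves Theorem \ref{lin}. Section \ref{s4} reduces Theorems \ref{main} and \ref{dio} to two estimates, which are proved in Sections \ref{s5} and \ref{s6}. Section \ref{s7} proves Proposition \ref{sharp}.

\section{Preliminaries}\label{s2}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $s$, and in case (D) also on $c_n$ and $r$. The constants never depend on $\nu$, $\beta$, $\delta$ or $T$. We put $\la t\ra=(1+t^2)^{1/2}$.

\subsection{Fourier analysis}
We denote by $(k,\eta,l)$ the frequency in the moving frame $(x-ty,y,z)$. Thus $D$ has symbol $i(k,\eta,l)$, and $\nabla$ has symbol $i(k,\zeta,l)$ with $\zeta=\eta-kt$. The symbol of $|\nabla|$ is
\[
\rho=(K^2+\zeta^2)^{1/2}.
\]
For $k\ne0$ we have
\begin{equation}\label{rho}
\frac{\la t\ra}{\la k,\eta,l\ra}\lesssim\rho\lesssim\la t\ra\la k,\eta,l\ra,\qquad \int_{t'}^t\rho^2\ge\frac{(t-t')^3}{12}.
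\end{equation}
We use the van der Corput lemma in the following form \cite[Ch.~VIII]{Stein}.

\begin{lem}\label{vdc}
Let $j\in\{2,3\}$. If $\phi$ is smooth and real, and $|\phi^{(j)}|\ge L$ on an interval $J$, then $|\int_Je^{i\phi}|\lesssim L^{-1/j}$.
\end{lem}

\subsection{Product estimates}

\begin{lem}\label{prod}
If $f$ contains only wave modes, then at each time
\begin{equation}\label{p1}
\big\||\nabla|^{1/2}\W(fg)\big\|_{\HH^s}\lesssim S_{1/2}(\W f)\|\W g\|_{\HH^s}+S_0(\W f)\big\||\nabla|^{1/2}\W g\big\|_{\HH^s}.
\end{equation}
If $g$ also contains only wave modes, then
\begin{equation}\label{p2}
\|(1+|\nabla|)\W(fg)\|_{\HH^s}\lesssim S_0(\W f)\|\nabla\W g\|_{\HH^s}+S_0(\W g)\|\nabla\W f\|_{\HH^s}.
\end{equation}
\end{lem}

\begin{proof}
Fix modes $m_1,m_2$ and a dyadic number $R$. Let $\phi=(P_Rf)_{m_1}$, which vanishes unless $|m_1|\le2R$, and let $\Lambda=(R^2+|m_2|^2-\partial_y^2)^{1/2}$. Bernstein's inequality gives $\|\phi'\|_{L^\infty}\lesssim R\|\phi\|_{L^\infty}$. Hence, for functions $h$ on $\R$,
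\[
\|\phi h\|_{L^2}\le\|\phi\|_{L^\infty}\|h\|_{L^2},\qquad \|\Lambda(\phi h)\|_{L^2}\lesssim\|\phi\|_{L^\infty}\|\Lambda h\|_{L^2}.
\]
By interpolation between weighted $L^2$ spaces \cite[Ch.~5]{BL}, the same bound holds with $\Lambda^{1/2}$. Since $|m_1+m_2|\le2R+|m_2|$, we obtain
\[
\big\|(|m_1+m_2|^2-\partial_y^2)^{1/4}(\phi h)\big\|_{L^2}\lesssim\|\phi\|_{L^\infty}\Big(R^{1/2}\|h\|_{L^2}+\big\|(|m_2|^2-\partial_y^2)^{1/4}h\big\|_{L^2}\Big).
\]

Expand $D^\alpha(fg)$ by the Leibniz rule, apply this inequality to each term, and sum over $R$. Since $\W_{m_1+m_2}\le\W_{m_1}\W_{m_2}$, each mode of the product is bounded by a sum of convolutions over $\Z^2$. In each term, one factor carries at most $s/2\le s-2$ derivatives. The corresponding sequence is in $\ell^1(\Z^2)$, because $\sum_m\la m\ra^{-4}<\infty$. Young's inequality gives \eqref{p1}.

For \eqref{p2}, use $\nabla(fg)=f\nabla g+g\nabla f$, put the factor without $\nabla$ in $L^\infty_y$, and sum in the same way. The term $\|\W(fg)\|_{\HH^s}$ is handled likewise, since $\rho\ge1$ on wave modes.
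\end{proof}

\section{The linear stability}\label{s3}

In this section we prove Theorem \ref{lin}. Extending $G$ by zero, we may take $T=\infty$. The operators $D^\alpha$ commute with \eqref{wave}, so it suffices to estimate one wave mode $m$ with $\alpha=0$ and then to sum squares.

\subsection{The good unknowns}
Put $h=(k,0,l)/K$ and
\[
e_a=\frac{Ke_2-\zeta h}{\rho},\qquad e_b=\frac{(-l,0,k)}{K}.
\]
Together with $(k,\zeta,l)/\rho$, these vectors form a right-handed orthonormal frame. Write the Fourier transform of $w$ in the moving frame as $\hat w=ae_a+be_b$. The vector $\partial_te_a$ is orthogonal to both $e_a$ and $e_b$, and $\dot\rho=-k\zeta/\rho$. Projecting \eqref{wave} on $e_a$ and $e_b$ therefore gives
\begin{equation}\label{ab}
\begin{cases}
\dot a=-\dfrac{\dot\rho}{\rho}\,a+\dfrac{\beta d_m}{\rho}\,b-\nu\rho^2a+F_a,\\[3mm]
\dot b=-\dfrac{\beta d_m-l}{\rho}\,a-\nu\rho^2b+F_b,
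\end{cases}
\qquad |F_a|+|F_b|\lesssim\rho|\hat G| .
\end{equation}

\begin{lem}\label{good}
There are real constants $\sigma\in[\frac12,2]$ and $N$, depending on $m$, with $|N|\gtrsim|\beta|K^{-r}$, such that $Z=\rho^{1/2}(a,\sigma b)$ satisfies
\begin{equation}\label{Z}
\dot Z=\frac N\rho\begin{pmatrix}0&1\\-1&0\end{pmatrix}Z+EZ+H,\qquad |E|\lesssim\frac{|k|}{\rho}+\nu\rho^2,\qquad |H|\lesssim\rho^{3/2}|\hat G| .
\end{equation}
When $H=0$, every solution obeys
\begin{equation}\label{prop}
|Z(t)|\lesssim\exp\Big(-\frac\nu2\int_{t'}^t\rho^2\Big)|Z(t')|,\qquad t'\le t .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $K\le2\nu^{-1/2}$. By \eqref{fast}, $|\beta d_m|\ge4K$. Define
\[
\sigma^{-2}=1-\frac{l}{\beta d_m}\in\Big[\frac34,\frac54\Big],\qquad N=\frac{\beta d_m}{\sigma}.
\]
Then $|N|\ge3K$, and \eqref{Z} holds with $E=\frac{\dot\rho}{2\rho}\operatorname{diag}(-1,1)-\nu\rho^2$. Consider
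\[
\mathcal E=|Z|^2-\frac{\dot\rho}{N}\operatorname{Re}(Z_1\overline{Z_2}).
\]
Since $|\dot\rho|\le|k|\le|N|/3$, we have $\frac56|Z|^2\le\mathcal E\le\frac76|Z|^2$. When $H=0$,
\begin{align*}
(\partial_t+2\nu\rho^2)|Z|^2&=\frac{\dot\rho}{\rho}\big(|Z_2|^2-|Z_1|^2\big),\\
(\partial_t+2\nu\rho^2)\operatorname{Re}(Z_1\overline{Z_2})&=\frac N\rho\big(|Z_2|^2-|Z_1|^2\big).
\end{align*}
It follows that $(\partial_t+2\nu\rho^2)\mathcal E=-N^{-1}\ddot\rho\operatorname{Re}(Z_1\overline{Z_2})$. Now $\ddot\rho\ge0$ and $\int_\R\ddot\rho\,dt\le2|k|\le|N|$, so Gronwall's inequality gives \eqref{prop}.

If $K>2\nu^{-1/2}$, take $\sigma=1$ and $N=\beta d_m$. Then $E=-\nu\rho^2+E'$, where
\[
|E'|\le\frac{|k|}{2\rho}+\frac{|l|}{\rho}\le\frac32\le\frac12\nu\rho^2 .
\]
Both claims follow.
\end{proof}

\subsection{Enhanced dissipation without transient growth}
Set
\[
\N_m^2=\int_\R\Big(|Z(0,\eta)|^2+\nu^{-1}\int_0^\infty\rho^{-2}|\W_mH|^2\,dt\Big)d\eta .
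\]
The sum of these quantities over $m$, and over the derivatives $D^\alpha w$ with $|\alpha|\le s$, is at most $C\N^2$. So \eqref{lin1} is a consequence of the following proposition.

\begin{pro}\label{action}
We have
\[
\int_\R\Big(\sup_{t\ge0}|\W_mZ|^2+\nu\int_0^\infty\rho^2|\W_mZ|^2\,dt\Big)d\eta\lesssim\N_m^2 .
\]
\end{pro}

\begin{proof}
Fix $\eta$ and let $\kappa(t)=\nu\int_0^t\rho^2$. For $t'\le t$ we have
\[
\W_m(t)/\W_m(t')\lesssim e^{(\kappa(t)-\kappa(t'))/4}.
\]
This follows from \eqref{rho} if $k\ne0$, and from $\rho\ge1$ if $k=0$. Use $\kappa$ as the time variable. By \eqref{prop} and Duhamel's formula,
\[
|\W_mZ|(\kappa)\lesssim e^{-\kappa/4}|Z(0)|+\int_0^\kappa e^{-(\kappa-\kappa')/4}\,\frac{|\W_mH|}{\nu\rho^2}(\kappa')\,d\kappa' .
\]
By Young's inequality, the squares of the $L^\infty(d\kappa)$ and $L^2(d\kappa)$ norms of the left side are bounded by a constant times $|Z(0)|^2+\nu^{-1}\int\rho^{-2}|\W_mH|^2dt$. Now integrate in $\eta$.
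\end{proof}

\subsection{The dispersive estimates on sheared waves}
Let $R\ge K/2$ be dyadic. With a small absolute constant $c_0\in(0,\frac18]$, put
\[
\tau=c_0\Big(\frac{|k|}R+\nu R^2\Big)^{-1},\qquad \vartheta=\begin{cases}1/6,&R<8K,\\ 1/5,&R\ge8K.\end{cases}
\]
We write $\check g$ for the inverse Fourier transform of $g$ in $\eta$.

\begin{lem}\label{str}
Let $g(t,\eta)$, $t\ge0$, be supported in $\{R/2\le\rho\le2R\}$ and solve $\partial_tg=\pm iN\rho^{-1}g+f$. Then for $p\in\{2,4\}$,
\[
\|\check g\|_{L^p_tL^\infty_y}\lesssim C_p\Big(\tau^{-1/2}\|g\|_{L^2_{t,\eta}}+\tau^{1/2}\|f\|_{L^2_{t,\eta}}\Big),\qquad C_p=R^{1/2}\tau^{1/p}\min\Big\{1,\Big(\frac{|N|\tau}R\Big)^{-\vartheta}\Big\}.
\]
\end{lem}

\begin{proof}
Fix an interval $I=[t_0,t_0+\tau]$. Since $|\dot\rho|\tau\le c_0R$, for $t\in I$ the functions $g(t)$ and $f(t)$ are supported in
\[
\Omega=\{\eta:\ R/4\le\rho(t_0,\eta)\le4R\}.
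\]
Let $U(t)$ be the Fourier multiplier with symbol $1_\Omega\exp(\pm iN\int_{t_0}^t\rho^{-1})$. For $t,t'\in I$, the convolution kernel of $U(t)U(t')^*$ is a constant multiple of
\[
\int_\Omega e^{i(y\eta\pm N(t-t')Q(\eta))}\,d\eta,\qquad Q(\eta)=\frac1{t-t'}\int_{t'}^t\frac{dt''}{\rho(t'',\eta)} .
\]

A direct computation gives
\[
\partial_\eta^2\rho^{-1}=\frac{2\zeta^2-K^2}{\rho^5},\qquad \partial_\eta^3\rho^{-1}=\frac{3\zeta(3K^2-2\zeta^2)}{\rho^7}.
\]
Evaluate these at $t_0$. On the part of $\Omega$ where $K/2\le|\zeta|\le K$, the third derivative is at least $cR^{-4}$ in absolute value. On the rest of $\Omega$, the second derivative is at least $cR^{-3}$ in absolute value. Each of these sets is a union of boundedly many intervals, and the first is empty if $R\ge8K$. Moreover, $|\partial_\eta^j\rho^{-1}|\lesssim\rho^{-1-j}$, and $\zeta$ changes by at most $c_0R$ during $I$. Therefore
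\[
\big|\partial_\eta^j\big(Q-\rho(t_0,\cdot)^{-1}\big)\big|\lesssim c_0R^{-1-j}\quad\text{on }\Omega,\qquad j=2,3 .
\]
If $c_0$ is small, $Q$ inherits both lower bounds. Lemma \ref{vdc} and the trivial bound $|\Omega|\lesssim R$ give
\[
\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim R\min\Big\{1,\Big(\frac{|N||t-t'|}R\Big)^{-2\vartheta}\Big\}.
\]

Since $p\vartheta\le\frac45<1$, the right side, as a function of $t-t'$, has norm at most $CC_p^2$ in $L^{p/2}(-\tau,\tau)$. Young's inequality in time and the $TT^*$ argument give
\[
\|U(t)\phi\|_{L^p(I;L^\infty)}\lesssim C_p\|\phi\|_{L^2}.
\]
Apply Duhamel's formula, forward and backward, from a time in $I$ at which $\|g(t)\|_{L^2}$ does not exceed its root mean square over $I$. By Minkowski's inequality,
\[
\|\check g\|_{L^p(I;L^\infty)}\lesssim C_p\Big(\tau^{-1/2}\|g\|_{L^2(I;L^2)}+\tau^{1/2}\|f\|_{L^2(I;L^2)}\Big).
\]
Finally, sum over a partition of $[0,\infty)$ into such intervals, using $\ell^2\subset\ell^p$.
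\end{proof}

\begin{proof}[Proof of \eqref{lin2}]
Let $Z_\pm=Z_1\pm iZ_2$. We have $\hat w=\rho^{-1/2}(Z_1e_a+\sigma^{-1}Z_2e_b)$. So each component of $R^{1/2}\chi(\rho/R)\W_m\hat w$ is a sum of two terms
\[
g=\mu(\zeta)\W_mZ_\pm,
\]
where $\mu$ is supported in $\{R/2\le\rho\le2R\}$, $|\mu|\lesssim1$ and $|\mu'|\lesssim R^{-1}$.

Next, $\dot\W_m/\W_m\lesssim\tau^{-1}$. For $k\ne0$ this holds because $\nu^{1/3}\le R^{-1}+\nu R^2$, and for $k=0$ because $R\ge\frac12$. By \eqref{Z}, therefore, $\partial_tg=\mp iN\rho^{-1}g+f$ with
\[
|f|\lesssim1_{\{R/2\le\rho\le2R\}}\big(\tau^{-1}|\W_mZ|+|\W_mH|\big).
\]
For fixed $\eta$ and $k\neq0$, the set of times at which $\rho\le2R$ has length at most $4R/|k|$. Thus Proposition \ref{action} yields
\[
\big\|1_{\{R/2\le\rho\le2R\}}\W_mZ\big\|_{L^2_{t,\eta}}^2\lesssim\min\Big\{\frac R{|k|},\frac1{\nu R^2}\Big\}\N_m^2\lesssim\tau\N_m^2 .
\]
Since $\tau\le(\nu R^2)^{-1}$, we also have $\tau\|1_{\{\rho\le2R\}}\W_mH\|_{L^2_{t,\eta}}^2\lesssim\N_m^2$. Passing from the moving frame to the original one multiplies a mode by $e^{-ikty}$, which does not change its modulus. Lemma \ref{str} now gives
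\[
\|(P_R\W w)_m\|_{L^p_tL^\infty_y}\lesssim R^{-1/2}C_p\,\N_m .
\]

Because $\vartheta<1/p$, the constant $C_p$ is increasing in $\tau$, so we may replace $\tau$ by $(\nu R^2)^{-1}$. Put $R_*=(|\beta|/\nu)^{1/(3+r)}$, so that $R_*^{-1/2}=\nu/M$. Using $|N|\gtrsim|\beta|R^{-r}$, we get
\[
\nu^{1/2}R^{1/2}\|(P_R\W w)_m\|_{L^2_tL^\infty_y}+\nu^{1/4}\|(P_R\W w)_m\|_{L^4_tL^\infty_y}\lesssim R^{-1/2}\min\Big\{1,\Big(\frac R{R_*}\Big)^{(3+r)\vartheta}\Big\}\N_m .
\]

It remains to sum over dyadic $R\ge K/2$. The terms with $R\ge R_*$ sum to $O(R_*^{-1/2})\N_m$. For $R<R_*$ the coefficient of $\N_m$ is
\[
R_*^{-1/2}(R/R_*)^{(3+r)\vartheta-1/2}.
\]
The exponent is always nonnegative, and it is at least $\frac1{10}$ except for the boundedly many $R<8K$. So these terms also sum to $O(R_*^{-1/2})\N_m$. Summing squares over $m$ and $\alpha$, with Minkowski's inequality for $p=4$, proves \eqref{lin2}.
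\end{proof}

\section{The nonlinear stability}\label{s4}

\subsection{Local existence}
The commutators of $y\partial_x$ with derivatives have constant coefficients, and the Coriolis term is skew-symmetric. Hence the standard energy method \cite[Ch.~3]{MB} gives a unique maximal solution
\[
u\in C([0,T^*);H^{s+1})\cap L^2_{\rm loc}([0,T^*);H^{s+2})
\]
of \eqref{pert}. If $T^*<\infty$, then $\|u(t)\|_{H^s}$ is unbounded as $t\to T^*$. On bounded time intervals the norms of $H^s$ and $\HH^s$ are equivalent.

\subsection{Bootstrap argument}
For $T<T^*$, with all time norms taken over $[0,T]$ and $G$ given by \eqref{G}, define
\[
Y=\nu^{-1/2}\big\||\nabla|^{1/2}\W G\big\|_{L^2\HH^s},\qquad X=\nu^{-1/2}\|(1+|\nabla|)\W(w\otimes w)\|_{L^2\HH^s}.
\]
The quantity $\N$ of Theorem \ref{lin} is then $\ve_2+Y$.

\begin{pro}[Slow modes]\label{pslow}
There is a continuous function $\SSS=\SSS(T)$, with $\SSS(0)\lesssim\ve_1$, such that
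\begin{equation}\label{S1}
\|\W\bar u\|_{L^\infty\HH^s}+\nu^{1/2}\|\nabla\W\bar u\|_{L^2\HH^s}\lesssim\SSS .
\end{equation}
In case \emph{(D)}, $\SSS\lesssim\ve_1+X$. In case \emph{(S)}, $\|\W\omega\|_{L^\infty\HH^s}\lesssim\SSS$ and
\begin{equation}\label{S2}
\SSS\lesssim\ve_1+X+(\nu^{-1/3}\SSS)^{1/2}\SSS+\SSS^2 .
\end{equation}
\end{pro}

\begin{pro}[Wave interactions]\label{pwave}
In both cases,
\[
X\lesssim\frac{\N^2}M,\qquad Y\lesssim\frac{\N(\N+\SSS)}M .
\]
\end{pro}

\begin{proof}[Proof of Theorems \ref{main} and \ref{dio}]
We may assume $u_\inn\ne0$. If $\ve_2=0$, then $w\equiv0$ by uniqueness and $X=Y=0$. Let $C_1$ be a large constant, and suppose that for some $T<T^*$,
\begin{equation}\label{boot}
Y\le\ve_2,\qquad \SSS\le C_1\ve_* .
\end{equation}
This holds for small $T$. Since $\ve_2\le\delta M$, we have $\ve_*\le\ve_1+\ve_2\le\delta M$. Proposition \ref{pwave} then gives
\[
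Y\le CC_1\delta\,\ve_2,\qquad X\le C\ve_2^2/M .
\]
In case (D), it follows that $\SSS\le C\ve_*$. In case (S), we have $\SSS\le C_1\delta\nu^{1/3}$ by \eqref{small}, and \eqref{S2} gives
\[
\SSS\le C\ve_*+C\big((C_1\delta)^{1/2}+C_1\delta\big)\SSS .
\]
Here $C$ does not depend on $C_1$ or $\delta$. Choose $C_1\ge4C$ and then $\delta$ small. Both bounds in \eqref{boot} improve by a factor $\frac12$, so by continuity \eqref{boot} holds for all $T<T^*$. Theorem \ref{lin} and Proposition \ref{pslow} now bound $u$ in $\HH^s$. Thus $T^*=\infty$, and \eqref{m2} and the stated Sobolev bounds on $\bar u$ follow.

For \eqref{m3}, bound $\|\nabla u\|_{L^\infty}$ by the $L^1$ norm of $\rho\hat u$. By \eqref{rho}, the $x$-dependent modes of $\bar u$ contribute at most $C\la t\ra e^{-\lambda t}\ve_*\lesssim\nu^{-1/3}\ve_*$. Those of $w$ contribute at most $C\la t\ra^{1/2}e^{-\lambda t}\ve_2\lesssim\nu^{-1/6}\ve_2$. The modes with $k=0$ contribute at most $C(\ve_*+\ve_2)$.

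Finally, \eqref{m4} and \eqref{m5} follow from the lower bound on $\rho$ in \eqref{rho} and the inequalities
\[
|\hat{\bar u}^1|\le\rho^{-1}|\hat\omega|,\qquad |\hat{\bar u}^2|\le|k|\rho^{-2}|\hat\omega|,\qquad |\hat w^2|\le K\rho^{-1}|\hat w| .\qedhere
\]
\end{proof}

\section{Estimates on the wave interactions}\label{s5}

\begin{proof}[Proof of Proposition \ref{pwave}]
Interpolating between the two terms in \eqref{lin1}, and between the two terms in \eqref{S1}, gives
\[
\|\nabla\W w\|_{L^4\HH^s}\lesssim\nu^{-1/4}\N,\qquad \big\||\nabla|^{1/2}\W\bar u\big\|_{L^4\HH^s}\lesssim\nu^{-1/4}\SSS .
\]
By \eqref{lin2},
\[
\|S_{1/2}(\W w)\|_{L^2_t}\lesssim\nu^{1/2}\frac\N M,\qquad \|S_0(\W w)\|_{L^4_t}\lesssim\nu^{3/4}\frac\N M .
\]
From \eqref{p2} and H\"older's inequality in time,
\[
\nu^{1/2}X\lesssim\|S_0(\W w)\|_{L^4_t}\|\nabla\W w\|_{L^4\HH^s}\lesssim\nu^{1/2}\frac{\N^2}M .
\]
From \eqref{p1},
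\begin{align*}
\big\||\nabla|^{1/2}\W(w\otimes\bar u)\big\|_{L^2\HH^s}
&\lesssim\|S_{1/2}(\W w)\|_{L^2_t}\|\W\bar u\|_{L^\infty\HH^s}+\|S_0(\W w)\|_{L^4_t}\big\||\nabla|^{1/2}\W\bar u\big\|_{L^4\HH^s}\\
&\lesssim\nu^{1/2}\frac{\N\SSS}M .
\end{align*}
Since $\rho^{1/2}\le1+\rho$, the last term of \eqref{G} contributes at most $CX$ to $Y$. This proves the proposition.
\end{proof}

\section{Energy estimates on the slow modes}\label{s6}

We prove Proposition \ref{pslow}. In case (D), $\bar u=(\bar u^1,0,\bar u^3)$ depends only on $(t,y)$, and
\[
\partial_t\bar u^j-\nu\partial_y^2\bar u^j=-\partial_y\Pi(w^2w^j),\qquad j=1,3 .
\]
We take $\SSS$ to be the left side of \eqref{S1}. The $H^s$ energy estimate gives $\SSS\lesssim\ve_1+X$.

From now on we are in case (S). Put $v=(\bar u^1,\bar u^2)$. By \eqref{slow}, both $f=\omega$ and $f=\bar u^3$ solve on $\T\times\R$ an equation
\begin{equation}\label{2d}
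\partial_tf+y\partial_xf+v\cdot\nabla f-\nu\Delta f=\nabla\cdot F,\qquad \nu^{-1/2}\|\W F\|_{L^2\HH^s}\lesssim X .
\end{equation}
Frequencies in the moving frame are now written $\xi=(k,\eta)$.

\subsection{The multiplier}
For $0<a\le1$ and $k\ne0$, let
\[
\varphi_a(t,k,\eta)=\frac{a}{1+a^2(t-\eta/k)^2},
\]
and put $\varphi_a=0$ for $k=0$. Define
\[
q(t,k,\eta)=\sum_{j\in\Z}\la j-k\ra^{-2}\varphi_1(t,j,\eta),\qquad \mathfrak m=\exp\Big(-\int_0^t\big(q+\varphi_{\nu^{1/3}}\big)\,dt'\Big),
\]
and
\[
B=\la\xi\ra^s\mathfrak m,\qquad A=\W B .
\]
The term $\varphi_{\nu^{1/3}}$ is the enhanced dissipation multiplier of \cite{BGM}. The term $q$ controls the echoes, following the idea of \cite{WZ2}. We have $\mathfrak m\approx1$, and
\begin{equation}\label{ed}
\varphi_{\nu^{1/3}}+\nu\rho^2\ge\tfrac12\nu^{1/3}\qquad\text{for }k\neq0 .
\end{equation}

\begin{lem}\label{mult}
Let $\xi=(k,\eta)$ and $\xi'=(k',\eta')$ belong to $\Z\times\R$.
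\begin{enumerate}
\item[(i)] If $k=k'\ne0$, then $|\mathfrak m(\xi)-\mathfrak m(\xi')|\lesssim|\eta-\eta'|/|k|$.
\item[(ii)] If $k\ne k'$ and $|\xi-\xi'|\le|\xi'|/8$, then $|\mathfrak m(\xi)-\mathfrak m(\xi')|\lesssim\la t\ra^2|\xi-\xi'|/|\xi'|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Phi_a=\int_0^t\varphi_a\,dt'$, regarded as a function on $\R^2\setminus\{0\}$. It is continuous, takes values in $[0,\pi]$, and depends only on $\varrho=\eta/k$. Moreover,
\[
\partial_\varrho\Phi_a=\frac a{1+a^2\varrho^2}-\frac a{1+a^2(t-\varrho)^2}.
\]
In particular $|\partial_\eta\Phi_a|\le1/|k|$. Since $\sum_{j\ne0}\la j-k\ra^{-2}|j|^{-1}\lesssim|k|^{-1}$, this proves (i).

We claim that $\la\varrho\ra^2|\partial_\varrho\Phi_a|\lesssim\la t\ra^2$. This is clear for $|\varrho|\le2\la t\ra$. For larger $|\varrho|$, the left side is at most $Ct(a|\varrho|)^3(1+a^2\varrho^2)^{-2}\lesssim t$. Thus $\Phi_a$ is a Lipschitz function of the polar angle, with constant $C\la t\ra^2$, and so $|\nabla_\xi\Phi_a|\lesssim\la t\ra^2/|\xi|$.

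This gives the bound in (ii) for $\Phi_{\nu^{1/3}}$. It also gives it for the terms with $|i|\le|\xi'|/2$ in
\[
\int_0^tq\,dt'=\sum_{i\in\Z}\la i\ra^{-2}\Phi_1(k+i,\eta).
\]
The other terms sum to $O(|\xi'|^{-1})$, which suffices because $|\xi-\xi'|\ge1$.
\end{proof}

\subsection{Estimates on $\omega$ and $\bar u^3$}
For $f\in\{\omega,\bar u^3\}$, put
\[
\SSS_f^2=\|Af\|_{L^\infty L^2}^2+\nu\|\nabla Af\|_{L^2L^2}^2+\|\sqrt q\,Af\|_{L^2L^2}^2+\nu^{1/3}\|Af_{\ne}\|_{L^2L^2}^2 .
\]
Apply $A$ to \eqref{2d} and test against $Af$. By \eqref{ed}, the growth $\lambda=\frac18\nu^{1/3}$ of the weight is absorbed. Using $\nabla\cdot v=0$, we obtain
\begin{equation}\label{en}
\SSS_f^2\lesssim\ve_1^2+X^2+\int_0^T|\mathcal I|\,dt,\qquad \mathcal I=\la Af,[A,v\cdot\nabla]f\ra .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_0^T|\mathcal I|\,dt\lesssim\nu^{-1/3}\SSS_\omega\SSS_f^2 .
\end{equation}

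Write $\xi=\xi'+\xi''$, where $\xi''=(j,\eta'')$ is the frequency of $\omega$. The term $v\cdot\nabla f$ is the Jacobian of the stream function and $f$, and the change to the moving frame preserves Jacobians. Hence, with $\mathsf f=A|\hat f|$ and $\mathsf g=A|\hat\omega|$,
\[
|\mathcal I|\lesssim\iint\mathcal K\ \mathsf f(\xi)\,\mathsf g(\xi'')\,\mathsf f(\xi')\,d\xi'\,d\xi'',\qquad \mathcal K=\frac{|A(\xi)-A(\xi')|\ |j\eta'-k'\eta''|}{A(\xi')A(\xi'')\rho(\xi'')^2}.
\]
The integrals include the sums over $k'$ and $j$. We split into three regions. In each we use Young's inequality and the fact that $\la\xi\ra^{-2}\in L^2(\Z\times\R)$.

\medskip
\textit{Region 1: $j=0$.}
Here $k=k'$ and $\rho(\xi'')=|\eta''|$, and $\mathcal K=0$ unless $k\ne0$. By Lemma \ref{mult}(i),
\[
|B(\xi)-B(\xi')|\lesssim|\eta''|\Big(\frac{\la\xi'\ra^s}{|k|}+\la\eta''\ra^{s-1}\Big).
\]
Therefore $\mathcal K\lesssim\la\xi''\ra^{-s}+\la\xi'\ra^{1-s}$. The contribution to $|\mathcal I|$ is at most $C\|A\omega\|_{L^2}\|Af_{\ne}\|_{L^2}^2$, whose time integral obeys \eqref{claim}.

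\medskip
\textit{Region 2: $j\ne0$ and $|\xi''|\le|\xi'|/8$.}
Here $\rho(\xi'')^{-2}\lesssim\la\xi''\ra^2\la t\ra^{-2}$ and $A(\xi'')\approx e^{\lambda t}\la\xi''\ra^s$. We use
\[
|A(\xi)-A(\xi')|\le\W(\xi')|B(\xi)-B(\xi')|+|\W(\xi)-\W(\xi')|B(\xi).
\]
By Lemma \ref{mult}(ii), the first term contributes at most $Ce^{-\lambda t}\la\xi''\ra^{4-s}$ to $\mathcal K$.

The second term vanishes unless $k'=0$ or $k=0$. In these two cases $|j\eta'-k'\eta''|$ equals $|j|\rho(\xi')$ and $|j|\rho(\xi)$, respectively. Also $|\W(\xi)-\W(\xi')|\le\lambda te^{\lambda t}$. So the second term contributes at most
\[
C\lambda\la t\ra^{-1}\la\xi''\ra^{3-s}\big(\rho(\xi)+\rho(\xi')\big)
\]
to $\mathcal K$.

Since $s\ge6$, the contribution of this region to $|\mathcal I|$ is at most a constant times
\[
e^{-\lambda t}\|A\omega\|_{L^2}\|Af\|_{L^2}^2+\lambda\la t\ra^{-1}\|A\omega\|_{L^2}\|Af\|_{L^2}\|\nabla Af\|_{L^2}.
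\]
Its time integral is at most $C(\nu^{-1/3}+\nu^{-1/6})\SSS_\omega\SSS_f^2$.

\medskip
\textit{Region 3: $j\ne0$ and $|\xi''|>|\xi'|/8$.}
Here $A(\xi)+A(\xi')\lesssim A(\xi'')$. Put $\varphi=\varphi_1(t,j,\eta'')=j^2/\rho(\xi'')^2$. Since $|\eta''|\le\rho(\xi'')+|j|t$,
\[
\frac{|j\eta'-k'\eta''|}{\rho(\xi'')^2}\le|\eta'|\varphi+|k'|\big(t\varphi+\sqrt\varphi\,\big).
\]
When $k'\ne0$, the factor $A(\xi')$ contains $e^{\lambda t}$, and $te^{-\lambda t}\lesssim\nu^{-1/3}$. Therefore
\[
\mathcal K\lesssim\la\xi'\ra^{1-s}\big(\nu^{-1/3}\varphi+e^{-\lambda t}\sqrt\varphi\,\big).
\]
We have $\varphi\le q(\xi'')$. Since $\eta=\eta'+\eta''$ and $k-j=k'$, we also have
\[
\varphi\lesssim\la\eta'\ra^2\varphi_1(t,j,\eta)\le\la\xi'\ra^4q(\xi).
\]
Hence $\varphi\lesssim\la\xi'\ra^2\sqrt{q(\xi'')q(\xi)}$, and the contribution to $|\mathcal I|$ is at most a constant times
\[
\nu^{-1/3}\|\sqrt q\,A\omega\|_{L^2}\|\sqrt q\,Af\|_{L^2}\|Af\|_{L^2}+e^{-\lambda t}\|\sqrt q\,A\omega\|_{L^2}\|Af\|_{L^2}^2 .
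\]
Its time integral is again at most $C(\nu^{-1/3}+\nu^{-1/6})\SSS_\omega\SSS_f^2$. This proves \eqref{claim}.

\subsection{Estimate on the mean velocity}
Let $(\cdot)_0$ denote the average in $x$, and put $U=(\bar u^1)_0$. Then
\[
\partial_tU-\nu\partial_y^2U=(\bar u^2\omega)_0-\partial_y\big(\Pi(w^1w^2)\big)_0 .
\]
Since $(\bar u^2)_0=0$, \eqref{rho} gives $\|\bar u^2\|_{L^\infty}\lesssim\la t\ra^{-2}\SSS_\omega$. The $L^2$ energy estimate therefore yields
\begin{equation}\label{mean}
\SSS_U:=\|U\|_{L^\infty L^2}+\nu^{1/2}\|\partial_yU\|_{L^2L^2}\lesssim\ve_1+\SSS_\omega^2+X .
\end{equation}

Define $\SSS=\SSS_\omega+\SSS_{\bar u^3}+\SSS_U$. Then \eqref{en}, \eqref{claim} and \eqref{mean} give \eqref{S2}.

It remains to check \eqref{S1}. For $\bar u^3$ it is immediate. For the modes of $v$ with $k\ne0$, it follows from $|\hat v|\le\rho|\hat v|=|\hat\omega|$ and the first and last terms in $\SSS_\omega^2$. For $k=0$ we have $\partial_yU=-(\omega)_0$. So the frequencies $|\eta|\ge1$ are controlled by the first two terms in $\SSS_\omega^2$, and the frequencies $|\eta|\le1$ by $\SSS_U$. The proof of Proposition \ref{pslow} is complete. \qed

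\section{Optimality of the exponent $1/3$}\label{s7}

\begin{proof}[Proof of Proposition \ref{sharp}]
Fix real functions $U_0\in C_c^\infty(\R)$ and $g\in C_c^\infty(-1,1)$ with $U_0'=1$ on $[-1,1]$ and $\|g\|_{L^2}=1$. Let $U=\ve e^{\nu t\partial_y^2}U_0$, and let $f(t,y)$ solve
\[
\partial_tf+i(y+U)f=\nu(\partial_y^2-1)f,\qquad f(0)=\ve g .
\]
Then $u=(U,\,0,\,\operatorname{Re}(e^{ix}f))$ solves \eqref{pert} for every $\beta$, because the Coriolis term $\beta Ue_2$ is a gradient. Clearly $\|u_\inn\|_{H^{s+1}}\approx\ve$ and $\|f(t)\|_{L^2}\le\ve$.

Let $t_*=c\nu^{-1/3}$ with $c$ small and fixed, and take $\nu$ so small that $t_*\ge1$. Put $\Phi=\int_0^tU\,dt'$. For $t\le t_*$ and $\nu$ small, we have
\[
\partial_y\Phi\ge\tfrac12\ve t\quad\text{on }[-1,1],\qquad |\partial_y\Phi|+|\partial_y^2\Phi|\lesssim\ve t .
\]
The function $f_a=\ve g\,e^{-i(ty+\Phi)}$ solves the equation for $f$ with an error whose $L^2$ norm is at most $C\nu\ve\la t\ra^2$. By the energy estimate, $\|(f-f_a)(t_*)\|_{L^2}\le Cc^3\ve\le\ve/2$. At time $t_*$ we therefore have
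\[
\Big|\int f\,g\,e^{i(t_*y+\Phi)}\,dy\Big|\ge\frac\ve2 .
\]

Write this integral as $\int hg\,e^{i\psi}dy$, with either
\[
(h,\psi)=(f,\ t_*y+\Phi)\qquad\text{or}\qquad(h,\psi)=(e^{it_*y}f,\ \Phi).
\]
In both cases $|\psi''|\lesssim\psi'$ on $[-1,1]$. One integration by parts gives
\[
\|h'\|_{L^2(-1,1)}+\ve\gtrsim\ve\min_{[-1,1]}\psi' .
\]
The minimum is at least $t_*$ in the first case and at least $\ve t_*/2$ in the second. If $\ve\nu^{-1/3}$ is large enough, we conclude that
\[
\|\partial_yf\|_{L^2(-1,1)}\gtrsim\ve t_*,\qquad \|(\partial_y+it_*)f\|_{L^2}\gtrsim\ve^2t_* .
\]
These are the required lower bounds for $\partial_yu^3$ and $(\partial_y+t_*\partial_x)u^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $|\beta|\ge8\nu^{-b}$, then $M\ge\nu^{(5-b)/6}$. Let $\gamma>\max\{\frac13,\frac{5-b}6\}$. For small $\nu$, data of size $\nu^\gamma$ satisfy \eqref{small}, and \eqref{m3} gives $\|\nabla u\|_{L^\infty}\lesssim\nu^{\gamma-1/3}$, which tends to zero. For $0\le\gamma<\frac13$, Proposition \ref{sharp} gives data of size at most $\nu^\gamma$ for which $\sup_t\|\nabla u\|_{L^\infty}\gtrsim\nu^{\gamma-1/3}$, which tends to infinity. The same data rule out $\gamma<0$.
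\end{proof}

\end{document}
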